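\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rt}{\mathbb{R}^2}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof of the planar Payne-P\'olya-Weinberger conjecture]{A short proof of the planar Payne-P\'olya-Weinberger conjecture for consecutive Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1\leq\lambda_2\leq\cdots$ be the Dirichlet eigenvalues of a bounded open subset of the plane. Huang, Song, Zhou and Zou recently showed that no ratio $\lambda_{m+1}/\lambda_m$ exceeds $j_{1,1}^2/j_{0,1}^2$, the value of $\lambda_2/\lambda_1$ for a disk, and that the bound is strict when the set is connected and $m\geq2$. We give a short, self-contained proof of their theorem. We keep their test function, but estimate its energy by a Hardy-type inequality valid at every angular frequency. The estimate then reduces to a sum of two squares, and the fine analysis of Bessel functions in the original proof is no longer needed.
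\end{abstract}

\maketitle

\section{Introduction}\label{section1}

For a non-empty bounded open set $\Omega\subset\R^n$, $n\geq2$, the fixed membrane problem
$$
\begin{cases}
-\Delta\varphi=\lambda\varphi&\text{in }\Omega,\\
\varphi=0&\text{on }\partial\Omega,
\end{cases}
$$
posed in $H_0^1(\Omega)$, has eigenvalues $0<\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$, repeated according to multiplicity. We fix corresponding real eigenfunctions $\varphi_1,\varphi_2,\dots$ that are orthonormal in $L^2(\Omega)$. If $\Omega$ is connected, then $\lambda_1(\Omega)<\lambda_2(\Omega)$ and we may take $\varphi_1>0$. The positive zeros of the Bessel function $J_\nu$ are written $j_{\nu,1}<j_{\nu,2}<\cdots$.

Payne, P\'olya and Weinberger \cite{PPW} found in 1956 that $\lambda_{m+1}/\lambda_m\leq3$ in the plane, and they proposed that $3$ can be lowered to the value of $\lambda_2/\lambda_1$ for a disk. Thompson \cite{Thompson} carried their method over to $\R^n$, where the question takes the following form.

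\begin{conjecture}[Payne-P\'olya-Weinberger]\label{conj}
Every bounded domain $\Omega\subset\R^n$ satisfies
$$
\frac{\lambda_{m+1}(\Omega)}{\lambda_m(\Omega)}\leq\frac{j_{n/2,1}^2}{j_{n/2-1,1}^2}\quad\text{for all }m\geq1.
$$
\end{conjecture}

Ashbaugh and Benguria settled the case $m=1$ in \cite{AB92,AB92b}, and they reached $m=2,3$ through nodal domains in \cite{AB91,AB93}. The case $m=4$ was obtained by degree theory, independently, by Song and Zhang \cite{SZ} and by Shi \cite{Shi}. These results hold in every dimension. For $n=2$, Huang, Song, Zhou and Zou \cite{HSZZ} proved Conjecture \ref{conj} for all $m$. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{HSZZ}}]\label{main}
For every non-empty bounded open set $\Omega\subset\Rt$ and every $m\geq1$,
\begin{equation}\label{main eq}
\frac{\lambda_{m+1}(\Omega)}{\lambda_m(\Omega)}\leq\frac{j_{1,1}^2}{j_{0,1}^2}.
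\end{equation}
The inequality is strict whenever $\Omega$ is connected and $m\geq2$.
\end{theorem}

\begin{remark}
A known example (see \cite{OWR,HSZZ}) shows that the constant cannot be lowered for any $m$, even for smooth domains. Equality holds for a union $U$ of $m$ unit disks with disjoint closures. Join these disks by segments to form a connected compact set $K\supset U$, and take smooth domains $\Omega_k$ with $K\subset\Omega_k\subset\{\operatorname{dist}(\cdot,K)<1/k\}$. Then $\lambda_j(\Omega_k)\leq\lambda_j(U)$ for all $j$. Along a subsequence, the first $m+1$ eigenfunctions of $\Omega_k$ therefore converge weakly in $H^1$ and strongly in $L^2$. The limits are orthonormal and vanish almost everywhere outside $U$, so they lie in $H_0^1(U)$. By the min-max principle, $\lambda_j(\Omega_k)\to\lambda_j(U)$ along this subsequence for $j\leq m+1$.
\end{remark}

The framework of our proof comes from \cite{HSZZ}. One multiplies a complex combination $w=u+iv$ of $\varphi_1,\dots,\varphi_m$ by the Ashbaugh-Benguria multiplier $g(r)e^{i\theta}$, obtains orthogonality from a winding number, and adjusts the phase of $w$. An angular Fourier expansion then bounds the energy of the product by the energies of $u$ and $v$, with a larger weight on $v$.

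This last bound is where the difficulty lies. In \cite{HSZZ}, the frequencies $\ell=0$, $\ell=1,2$ and $\ell\geq3$ are treated by three different methods. These rest on a comparison between all the zeros of $J_0$ and $J_1$, on higher-order expansions of $g$, and on a series of explicit polynomial inequalities. We replace that analysis by the following observations.

\begin{enumerate}
\item The comparison function $r^\ell J_0(j_{0,1}r)^{1/(\ell+1)}$ yields a Hardy-type inequality with constant $4\ell/(\ell+1)$ for all $\ell$ at once (Lemma \ref{hardy}). This is the main new ingredient. If the extra weight on $v$ is taken to be $9/8$ instead of $1$, the contribution of each non-zero frequency is then bounded below by two squares.
\item We choose the phase so that $v$ has mean zero on the unit circle. The frequency $\ell=0$ then needs only the first Dirichlet eigenvalue of the disk.
\item The estimate leaves room for a multiple of $\int_{|x|>1}|w|^2\,dx$. This gives strictness without examining equality at each frequency.
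\end{enumerate}

We prove everything that we use from recent work. The only outside inputs are textbook facts on Sobolev spaces, Dirichlet eigenvalues and Bessel functions.

Section \ref{section2} deduces Theorem \ref{main} from a two-function inequality. Section \ref{section3} contains the one lemma on Bessel functions that we need, and Section \ref{section4} proves the two-function inequality.

\section{Reduction to a two-function inequality}\label{section2}

Throughout, we write
$$
\alpha=j_{0,1},\qquad\beta=j_{1,1},\qquad d=\beta^2-\alpha^2,\qquad\varepsilon=d-\frac98\alpha^2-2.
$$
Of the values $\alpha=2.4048\ldots$ and $\beta=3.8317\ldots$ \cite[Table 9.5]{AS}, we use only $2<\alpha<2.41$ and $\beta>3.8$. These give
\begin{equation}\label{numerics}
\varepsilon=\beta^2-\frac{17}8\alpha^2-2>0,\qquad d-\varepsilon=2+\frac98\alpha^2>5.
\end{equation}
Functions in $H_0^1(\Omega)$ are extended by zero, $(r,\theta)$ are polar coordinates on $\Rt\cong\C$, and $B_1$ is the open unit disk. For $w\in H^1(\Rt;\C)$ and $\tau\in\R$, put
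$$
q_\tau(w)\coloneqq\int_{\Rt}\bigl(|\nabla w|^2-\tau|w|^2\bigr)\,dx.
$$
The multiplier of Ashbaugh and Benguria \cite{AB92} is
$$
F\coloneqq g(r)e^{i\theta},\qquad
g(r)\coloneqq\begin{cases}\dfrac{J_1(\beta r)}{\gamma J_0(\alpha r)},&0\leq r<1,\\[8pt]1,&r\geq1,\end{cases}
$$
where the constant $\gamma>0$ makes $g$ continuous. Both $J_1(\beta r)/r$ and $J_0(\alpha r)$ are entire, positive on $[0,1)$, and have a simple zero at $r=1$. Hence $g(r)/r$ is smooth and positive on $[0,1]$. It follows that $F$ is bounded, Lipschitz continuous, and non-zero away from the origin.

\subsection{Orthogonality via the choice of a center}

The next proposition and its proof are taken from \cite[Section 2.1]{HSZZ}. They extend the center of mass argument of Weinberger \cite{Weinberger}.

\begin{proposition}\label{center}
There are a point $A\in\Rt$ and a non-zero function $w=\sum_{k=1}^mc_k\varphi_k$, with $c_k\in\C$, such that
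$$
\int_\Omega F(x-A)\,w\,\varphi_j\,dx=0,\quad 1\leq j\leq m.
$$
\end{proposition}

\begin{proof}
The $m\times m$ matrix $M(A)$ with entries $\int_\Omega F(x-A)\varphi_j\varphi_k\,dx$ is continuous in $A$. As $R\to\infty$, we have $F(x-Re^{it})\to-e^{it}$ uniformly in $x\in\Omega$ and $t\in[0,2\pi]$, and so $\det M(Re^{it})\to(-1)^me^{imt}$ uniformly. For large $R$, the loop $t\mapsto\det M(Re^{it})$ thus has winding number $m\neq0$ about the origin. Consequently $\det M(A)=0$ for some $A$, and any non-zero vector $(c_k)$ in the kernel of $M(A)$ has the required property.
\end{proof}

\subsection{The two-function inequality}

The following estimate takes the place of the two-function inequality of \cite[Section 2.2]{HSZZ}.

\begin{proposition}\label{two function}
Let $u,v\in H^1(\Rt)$ be real-valued with $\int_{\partial B_1}v\,ds=0$, and let $w=u+iv$. Then
\begin{equation}\label{two function eq}
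q_{\beta^2}(Fw)+\varepsilon\int_{\Rt\setminus B_1}|w|^2\,dx\leq q_{\alpha^2}(w)+\frac98\,q_{\alpha^2}(v).
\end{equation}
\end{proposition}

We postpone the proof to Section \ref{section4} and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Dilate $\Omega$ so that $\lambda_m(\Omega)=\alpha^2$. Take $A$ and $w=\sum_{k=1}^m c_k\varphi_k$ from Proposition \ref{center}, and translate so that $A=0$. After multiplying $w$ by a constant of modulus one, we may assume that $\int_{\partial B_1}w\,ds$ is real. Then Proposition \ref{two function} applies to $w=u+iv$.

Since $w$ and $v$ are combinations of $\varphi_1,\dots,\varphi_m$, we have $q_{\alpha^2}(w)\leq0$ and $q_{\alpha^2}(v)\leq0$. The function $Fw\in H_0^1(\Omega;\C)$ is non-zero and orthogonal to $\varphi_1,\dots,\varphi_m$, so its Rayleigh quotient is at least $\lambda_{m+1}(\Omega)$. Hence \eqref{two function eq} yields
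\begin{equation}\label{final}
\bigl(\lambda_{m+1}(\Omega)-\beta^2\bigr)\int_\Omega|Fw|^2\,dx+\varepsilon\int_{\Rt\setminus B_1}|w|^2\,dx\leq0.
\end{equation}
Thus $\lambda_{m+1}(\Omega)\leq\beta^2$, which is \eqref{main eq}.

Assume now that $\Omega$ is connected, $m\geq2$ and $\lambda_{m+1}(\Omega)=\beta^2$. By \eqref{final}, $w$ vanishes almost everywhere outside $B_1$, so $w\in H_0^1(B_1;\C)$. As $q_{\alpha^2}(w)\leq0$ and $\lambda_1(B_1)=\alpha^2$, the function $w$ is a first eigenfunction of $B_1$. In particular, it is a constant multiple of a non-negative function, and therefore $c_1=\int_\Omega w\varphi_1\,dx\neq0$. Since $\lambda_1(\Omega)<\lambda_m(\Omega)=\alpha^2$, we reach the contradiction
\[
0=q_{\alpha^2}(w)=\sum_{k=1}^m\bigl(\lambda_k(\Omega)-\alpha^2\bigr)|c_k|^2<0.\qedhere
\]
\end{proof}

\section{Bessel estimates}\label{section3}

Set $\phi(r)\coloneqq J_0(\alpha r)$ and $p\coloneqq-\phi'/\phi$. On $(0,1)$, the Bessel equations of orders $0$ and $1$ become
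\begin{equation}\label{odes}
p'+\frac pr=p^2+\alpha^2,\qquad
Lg\coloneqq g''+\Bigl(\frac1r-2p\Bigr)g'+\Bigl(d-\frac1{r^2}\Bigr)g=0.
\end{equation}
The second equation shows that $pg'$ stays bounded as $r\uparrow1$. Since $p\to\infty$ there, we get $g'(1)=0$.

The heart of the next lemma is the bound $rg'\geq(1-r^2)g$ of Li, Tang and Zhang \cite[Section 3.3]{LTZ}. We present their one-crossing argument in terms of a Wronskian.

\begin{lemma}\label{bessel}
On $(0,1)$, we have $g'>0$, $0<g<1$, and
\begin{equation}\label{bessel eq}
\frac{2p}r\geq\alpha^2,\qquad\Bigl(\frac2r+p\Bigr)g'\geq\frac{2g}{r^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_k=j_{0,k}/\alpha$, so that $1=t_1<t_2<\cdots$. The product formula $J_0(z)=\prod_{k\geq1}(1-z^2/j_{0,k}^2)$ \cite[(10.21.15)]{DLMF} gives
$$
\frac pr=\sum_{k\geq1}\frac2{t_k^2-r^2}.
$$
Thus $p/r$ is increasing. Its limit at $r=0$ is $\alpha^2/2$, because $J_0(z)=1-z^2/4+O(z^4)$. This proves the first inequality in \eqref{bessel eq}. The series also shows that $p\geq2r/(1-r^2)$ and, term by term, that $(1-r^2)p/r$ is non-increasing.

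The function $\chi(r)=re^{-r^2/2}$ satisfies $r\chi'=(1-r^2)\chi$ and $\chi''=(r^2-3)\chi$. For $W=r\phi^2(g'\chi-g\chi')$, we obtain
$$
W'=r\phi^2(\chi Lg-gL\chi)=r\phi^2g\chi\Bigl[4-d-r^2+2(1-r^2)\frac pr\Bigr].
$$
The bracket is strictly decreasing, the factor in front of it is positive, and $W(0)=W(1)=0$. So $W$ first increases and then decreases, and hence $W>0$ on $(0,1)$. This says that $g'>(1-r^2)g/r$. In particular, $g$ increases from $0$ to $1$, and
\[
\Bigl(\frac2r+p\Bigr)g'\geq\Bigl(\frac2r+\frac{2r}{1-r^2}\Bigr)\frac{(1-r^2)g}r=\frac{2g}{r^2}.\qedhere
\]
\end{proof}

\section{Proof of the two-function inequality}\label{section4}

\subsection{Angular Fourier decomposition}\label{fourier}

It is enough to prove Proposition \ref{two function} for $u,v\in C_0^\infty(\Rt\setminus\{0\})$. Indeed, this space is dense in $H^1(\Rt)$, since a point has zero capacity in the plane, and both sides of \eqref{two function eq} are continuous in $H^1$. The functional $v\mapsto\int_{\partial B_1}v\,ds$ is continuous as well. So the constraint can be restored along an approximating sequence by subtracting multiples, tending to zero, of one fixed test function.

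We start from the energy identity of \cite{LTZ,SZ}, in the complex form used in \cite{HSZZ}. To derive it, expand
\begin{align*}
|\nabla(Fw)|^2&=|\partial_r(gw)|^2+\frac{g^2}{r^2}|\partial_\theta w+iw|^2\\
&=g^2|\nabla w|^2+gg'\,\partial_r|w|^2+\Bigl(g'^2+\frac{g^2}{r^2}\Bigr)|w|^2+\frac{2g^2}{r^2}(u\,\partial_\theta v-v\,\partial_\theta u).
\end{align*}
Integrate the second term by parts in $r$, using $g'(1)=0$, and the last term by parts in $\theta$. This gives
$$
q_{\beta^2}(Fw)=\int_{\Rt}\Bigl[g^2|\nabla w|^2-g\Bigl(g''+\frac{g'}r-\frac g{r^2}+\beta^2g\Bigr)|w|^2+\frac{4g^2}{r^2}u\,\partial_\theta v\Bigr]dx.
$$
The expression in parentheses equals $2pg'+\alpha^2g$ for $r<1$, by \eqref{odes}, and $\beta^2-r^{-2}$ for $r>1$. Therefore
\begin{equation}\label{identity}
\begin{aligned}
q_{\alpha^2}(w)-q_{\beta^2}(Fw)
&=\int_{B_1}\Bigl[(1-g^2)\bigl(|\nabla w|^2-\alpha^2|w|^2\bigr)+2pgg'|w|^2\Bigr]dx\\
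&\quad+\int_{\Rt\setminus B_1}\Bigl(d-\frac1{r^2}\Bigr)|w|^2\,dx-4\int_{\Rt}\frac{g^2}{r^2}\,u\,\partial_\theta v\,dx.
\end{aligned}
\end{equation}

Now write $u=\sum_{\ell\in\Z}u_\ell(r)e^{i\ell\theta}$ and $v=\sum_{\ell\in\Z}v_\ell(r)e^{i\ell\theta}$. The coefficients lie in $C_0^\infty((0,\infty);\C)$, and the constraint on $v$ reads $v_0(1)=0$. For $f\in C_0^\infty((0,\infty);\C)$, define
\begin{align*}
\mathscr R_\ell(f)&\coloneqq\int_0^1\Bigl[(1-g^2)\Bigl(|f'|^2+\frac{\ell^2}{r^2}|f|^2-\alpha^2|f|^2\Bigr)+2pgg'|f|^2\Bigr]r\,dr,\\
\mathscr Q_\ell(f)&\coloneqq\int_0^\infty\Bigl(|f'|^2+\frac{\ell^2}{r^2}|f|^2-\alpha^2|f|^2\Bigr)r\,dr.
\end{align*}
Parseval's identity gives $\int_0^{2\pi}u\,\partial_\theta v\,d\theta\leq2\pi\sum_\ell|\ell||u_\ell||v_\ell|$. Applying it also to the other terms of \eqref{identity}, we see that the right-hand side of \eqref{two function eq} minus the left-hand side is at least $2\pi\sum_{\ell\in\Z}D_\ell$, where
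\begin{align*}
D_\ell&\coloneqq\mathscr R_\ell(u_\ell)+\mathscr R_\ell(v_\ell)+\frac98\mathscr Q_\ell(v_\ell)\\
&\quad+\int_1^\infty\Bigl(d-\varepsilon-\frac1{r^2}\Bigr)\bigl(|u_\ell|^2+|v_\ell|^2\bigr)r\,dr-4|\ell|\int_0^\infty g^2|u_\ell||v_\ell|\,\frac{dr}r.
\end{align*}
Since $u$ and $v$ are real, $D_{-\ell}=D_\ell$. It remains to show that $D_\ell\geq0$ for $\ell\geq0$.

\subsection{Two radial inequalities}

We bound $\mathscr R_\ell$ by the classical ground state substitution, with the comparison function $r^\ell\phi^{1/(\ell+1)}$. The exponent is chosen so that the first inequality in \eqref{bessel eq} absorbs the negative term $-\alpha^2(1-g^2)$.

\begin{lemma}\label{hardy}
For every integer $\ell\geq0$ and every $f\in C_0^\infty((0,\infty);\C)$,
$$
\mathscr R_\ell(f)\geq\frac{4\ell}{\ell+1}\int_0^1g^2|f|^2\,\frac{dr}r.
$$
\end{lemma}

\begin{proof}
Let $\eta=\ell/r-p/(\ell+1)$. From $|f'-\eta f|^2\geq0$ we get $|f'|^2\geq\eta(|f|^2)'-\eta^2|f|^2$. Multiply this by $(1-g^2)r\geq0$ and integrate by parts over $(0,1)$. There is no boundary term at $r=1$, because $1-g^2=O((1-r)^2)$ and $\eta=O((1-r)^{-1})$. Hence $\mathscr R_\ell(f)\geq\int_0^1\omega|f|^2r\,dr$, where
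$$
\omega=2gg'(\eta+p)+(1-g^2)\Bigl(\frac{\ell^2}{r^2}-\alpha^2-\eta^2-\eta'-\frac\eta r\Bigr).
$$
By \eqref{odes}, $\eta'+\eta/r=-(p^2+\alpha^2)/(\ell+1)$, and so
$$
\omega=\frac\ell{\ell+1}\Bigl[2gg'\Bigl(\frac{\ell+1}r+p\Bigr)+(1-g^2)\Bigl(\frac{2p}r-\alpha^2+\frac{p^2}{\ell+1}\Bigr)\Bigr].
$$
For $\ell=0$, this vanishes. For $\ell\geq1$, Lemma \ref{bessel} shows that the first term in the bracket is at least $4g^2/r^2$ and that the second is non-negative.
\end{proof}

For $\ell\geq1$, the next lemma expresses a familiar fact from quantum mechanics: a circular well of radius $1$ and depth $j_{0,1}^2$ has no bound state with non-zero angular momentum.

\begin{lemma}\label{well}
Let $f\in C_0^\infty((0,\infty);\C)$. If $\ell\geq1$, or if $\ell=0$ and $f(1)=0$, then
$$
\mathscr Q_\ell(f)\geq\max\{\ell^2-1,0\}\int_0^\infty|f|^2\,\frac{dr}r-\alpha^2\int_1^\infty|f|^2r\,dr.
$$
\end{lemma}

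\begin{proof}
If $f(1)=0$, then $\int_0^1|f'|^2r\,dr\geq\alpha^2\int_0^1|f|^2r\,dr$, since $\lambda_1(B_1)=\alpha^2$. This settles $\ell=0$.

For $\ell\geq1$, consider the smooth function $h(x)=\int_1^{|x|}f(t)\,dt$. It vanishes on $\partial B_1$ and satisfies $|\nabla h|=|f|$ and $\Delta h=f'+f/r$. With norms taken in $L^2(B_1)$,
$$
\norm{\nabla h}^2\leq\norm{\Delta h}\,\norm h\leq\alpha^{-1}\norm{\Delta h}\,\norm{\nabla h}.
$$
Since $\int_0^\infty(|f|^2)'\,dr=0$, it follows that
$$
\int_0^\infty\Bigl(|f'|^2+\frac{|f|^2}{r^2}\Bigr)r\,dr=\int_0^\infty\Bigl|f'+\frac fr\Bigr|^2r\,dr\geq\alpha^2\int_0^1|f|^2r\,dr.
$$
Inserting this into the definition of $\mathscr Q_\ell$ proves the lemma.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{two function}]
By Section \ref{fourier}, we must show that $D_\ell\geq0$ for each $\ell\geq0$. Put $X=|u_\ell|$ and $Y=|v_\ell|$, and recall from \eqref{numerics} that $d-\varepsilon=2+\frac98\alpha^2>5$. As $v_0(1)=0$, Lemmas \ref{hardy} and \ref{well} give
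$$
D_0\geq\int_1^\infty\bigl[(5r^2-1)X^2+(2r^2-1)Y^2\bigr]\frac{dr}r\geq0.
$$
For $\ell\geq1$, the same two lemmas and the bound $g^2\leq1$ give
\begin{align*}
D_\ell&\geq\int_0^1\Bigl[\frac{4\ell}{\ell+1}X^2-4\ell XY+\Bigl(\frac{4\ell}{\ell+1}+\frac98(\ell^2-1)\Bigr)Y^2\Bigr]g^2\,\frac{dr}r\\
&\quad+\int_1^\infty\Bigl[(5r^2-1)X^2-4\ell XY+\Bigl(2r^2-1+\frac98(\ell^2-1)\Bigr)Y^2\Bigr]\frac{dr}r.
\end{align*}
In the second integral, the coefficients of $X^2$ and $Y^2$ are at least $4$ and $\ell^2$, respectively. In the first, the coefficient of $Y^2$ is
$$
\frac{4\ell}{\ell+1}+\frac98(\ell^2-1)=\ell(\ell+1)+\frac{(\ell-1)(\ell-3)^2}{8(\ell+1)}\geq\ell(\ell+1),
$$
which explains the choice of the weight $9/8$. We conclude that
\[
D_\ell\geq\frac\ell{\ell+1}\int_0^1\bigl(2X-(\ell+1)Y\bigr)^2g^2\,\frac{dr}r+\int_1^\infty(2X-\ell Y)^2\,\frac{dr}r\geq0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

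\bibitem{AS}
M. Abramowitz and I. A. Stegun, \emph{Handbook of mathematical functions}, National Bureau of Standards Applied Mathematics Series 55, Washington, D.C., 1964.

\bibitem{AB91}
M. S. Ashbaugh and R. D. Benguria, \emph{Isoperimetric bound for $\lambda_3/\lambda_2$ for the membrane problem}, Duke Math. J. \textbf{63} (1991), 333--341.

\bibitem{AB92}
M. S. Ashbaugh and R. D. Benguria, \emph{A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions}, Ann. of Math. (2) \textbf{135} (1992), 601--628.

\bibitem{AB92b}
M. S. Ashbaugh and R. D. Benguria, \emph{A second proof of the Payne-P\'olya-Weinberger conjecture}, Comm. Math. Phys. \textbf{147} (1992), 181--190.

\bibitem{AB93}
M. S. Ashbaugh and R. D. Benguria, \emph{Isoperimetric bounds for higher eigenvalue ratios for the $n$-dimensional fixed membrane problem}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 977--985.

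\bibitem{OWR}
M. S. Ashbaugh, R. D. Benguria, R. S. Laugesen and T. Weidl (organizers), \emph{Low eigenvalues of Laplace and Schr\"odinger operators}, Oberwolfach Rep. \textbf{6} (2009), 355--428.

\bibitem{HSZZ}
L.-H. Huang, Z. Song, Y. Zhou and W. Zou, \emph{On the planar Payne-P\'olya-Weinberger conjecture for ratios of consecutive Dirichlet eigenvalues}, preprint (2026), arXiv:2611.40467.

\bibitem{LTZ}
Y. Li, Q. Tang and H. Zhang, \emph{The Ashbaugh-Benguria reciprocal-gap conjecture for Dirichlet eigenvalues}, preprint (2026), arXiv:2607.01135.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, Chapter 10, \url{https://dlmf.nist.gov/10}.

\bibitem{PPW}
L. E. Payne, G. P\'olya and H. F. Weinberger, \emph{On the ratio of consecutive eigenvalues}, J. Math. and Phys. \textbf{35} (1956), 289--298.

\bibitem{Shi}
J. Shi, \emph{A sharp bound for the fourth consecutive Dirichlet eigenvalue ratio}, preprint (2026), arXiv:2612.08066.

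\bibitem{SZ}
Z. Song and R. Zhang, \emph{A sharp isoperimetric bound for the ratio of the fifth and fourth eigenvalues of Dirichlet Laplacian}, preprint (2026), arXiv:2610.31088.

\bibitem{Thompson}
C. J. Thompson, \emph{On the ratio of consecutive eigenvalues in $n$-dimensions}, Stud. Appl. Math. \textbf{48} (1969), 281--283.

\bibitem{Weinberger}
H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\end{thebibliography}

\end{document}
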